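\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\rL}{\mathrm L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Asymptotic freeness in arbitrary free products]{Asymptotic freeness in arbitrary free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

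\begin{abstract}
Let $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ be a free product of von Neumann algebras of any type. We show that if $A_i\subset M_i$ are diffuse subalgebras with expectation, then their relative commutants in the Ocneanu ultrapower $M^\omega$ are freely independent. This extends a theorem of Houdayer and Ioana to type ${\rm III}$, and we prove it for amalgamated free products as well. We then allow the second subalgebra to lie anywhere in $M$: if $Q\subset M$ is finite, is with expectation and does not embed into $M_1$, then $A_1'\cap M^\omega$ and $Q'\cap M^\omega$ span $M_1$-bimodules that are free over $M_1$. The proofs use neither $\rL^p$ multiplier theorems nor random matrices.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $M$ be a $\sigma$-finite von Neumann algebra and let $M^\omega$ be its Ocneanu ultrapower. For a subalgebra $A\subset M$, the relative commutant $A'\cap M^\omega$ records the sequences in $M$ that asymptotically commute with $A$. It is usually very large, even when $A$ is maximal abelian. Popa \cite{Po83} found that it nevertheless occupies a rigid position when $A$ is a generator masa of a free group factor, and he deduced from this \emph{asymptotic orthogonality property} that $A$ is maximal amenable. Houdayer \cite{Ho14} and Houdayer and Ueda \cite{HU15} established asymptotic orthogonality in free products of arbitrary type.

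In the tracial setting, much more than orthogonality is now known. Houdayer and Ioana \cite{HI23} proved that in a tracial free product $M_1\ast M_2$, the relative commutants in $M^\omega$ of Haar unitaries $u_i\in M_i$ are freely independent. They also obtained a version with amalgamation. Their proof rests on the $\rL^p$-boundedness of the free Hilbert transforms of Mei and Ricard \cite{MR16}. For Connes embeddable tracial components, Jekel and Kunnawalkam Elayavalli \cite{JK24} used random matrices to prove freeness for the larger Pinsker algebras. For related tracial results, see \cite{Pe26,AM26}.

The theorems of \cite{HI23,JK24} leave two problems open. They require a trace, and they concern subalgebras attached to the given free components. We solve the first problem for relative commutants. We also show that one of the two subalgebras may be placed anywhere in the free product.

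We need some terminology. A subalgebra is \emph{with expectation} if it is the range of a faithful normal conditional expectation. Let $F:N\to D$ be such an expectation. Self-adjoint $D$-bimodules $D\subset\cX_i\subset N$ are \emph{free over} $D$ if $F(x_1\cdots x_n)=0$ whenever $x_k\in\cX_{i_k}$, $F(x_k)=0$ and $i_k\neq i_{k+1}$ for all $k$. The symbol $\preceq$ stands for Popa's intertwining relation, recalled in Section \ref{prelim}.

Our first result holds for amalgamated free products of any type.

\begin{letterthm}\label{thmA}
Let $(M,E)=\ast_{B,\,i\in I}(M_i,E_i)$ be an amalgamated free product of $\sigma$-finite von Neumann algebras with respect to faithful normal conditional expectations. For each $i\in I$, let $A_i\subset M_i^\omega$ be a finite von Neumann subalgebra with expectation such that $A_i\npreceq_{M_i^\omega}B^\omega$. Then the spaces
$$\cX_i=\spn\bigl(M_i^\omega\,(A_i'\cap M^\omega)\,M_i^\omega\bigr),\qquad i\in I,$$
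are free over $B^\omega$.
\end{letterthm}

The subalgebras $A_i$ need not be invariant under any given modular group. When there is no amalgamation, the finiteness assumption can be dropped.

\begin{lettercor}\label{corB}
Let $(M,\varphi)=\ast_{i\in I}(M_i,\varphi_i)$ be a free product with respect to faithful normal states. Let $A_i\subset M_i^\omega$ be diffuse subalgebras with expectation. Then the von Neumann algebras $A_i'\cap M^\omega$ are freely independent with respect to $\varphi^\omega$. In particular, for $i\neq j$, no nonscalar element of $A_i'\cap M^\omega$ commutes with a nonscalar element of $A_j'\cap M^\omega$.
\end{lettercor}

In our second theorem, the subalgebra $Q$ is not assumed to meet either free component. To our knowledge, the result is new even for tracial free products.

\begin{letterthm}\label{thmC}
Let $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ be a free product with respect to faithful normal states. Let $A\subset M_1^\omega$ be a diffuse subalgebra with expectation. Let $Q\subset M$ be a finite subalgebra with expectation such that $Q\npreceq_M M_1$. Then the spaces
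$$\cX=\spn\bigl(M_1^\omega\,(A'\cap M^\omega)\,M_1^\omega\bigr)\quad\text{and}\quad\cY=\spn\bigl(M\,(Q'\cap M^\omega)\,M\bigr)$$
are free over $M_1$ with respect to the $\varphi^\omega$-preserving expectation $E_{M_1}:M^\omega\to M_1$.
\end{letterthm}

The intertwining assumption cannot be omitted. If $Q=A\subset M_1$ is diffuse and abelian, then $\cX\cap\cY$ contains unitaries orthogonal to $M_1$. Note also that $M_1^\omega\subset\cX$ and $M\subset\cY$. In the terminology of \cite{AM26}, the freeness of these two algebras says that $M_1$ is an asymptotically free factor of $M$. Theorem \ref{thmC} shows that it survives the addition of a relative commutant on each side.

As a consequence, the position of $Q$ can be detected from a single commutation relation in the ultrapower.

\begin{lettercor}\label{corD}
Keep the notation of Theorem \ref{thmC}. If $x\in\cX$ and $y\in\cY$ commute, then
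$$(x-E_{M_1}(x))(y-E_{M_1}(y))=0.$$
Consequently, let $Q_0\subset M$ be any finite subalgebra with expectation. If some unitary $w\in Q_0'\cap M^\omega$ with $E_{M_1}(w)=0$ commutes with an element of $(A'\cap M^\omega)\setminus M_1$, then $Q_0\preceq_M M_1$.
\end{lettercor}

The proofs are based on an estimate for the first letter of a product (Theorem \ref{key}). Its algebraic core is a variant of the Cotlar identity of \cite{MR16}. The new point is that the identity only has to be tested against bounded elements. Each term then contains a bounded factor, and Hilbert space estimates suffice. We do not obtain the type ${\rm III}$ analogue of the results of \cite{JK24} on commutation chains of arbitrary length.

Section \ref{prelim} fixes the notation. The key estimate is proved in Section \ref{sec-key}, and the main results are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

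Throughout, $\omega$ is a free ultrafilter on $\mathbf N$. All von Neumann algebras are $\sigma$-finite and all inclusions are unital.

\subsection*{Standard forms}
Let $\varphi$ be a faithful normal state on $M$. We write $\cH=\rL^2(M,\varphi)$, with cyclic vector $\Omega$, modular conjugation $J$ and modular operator $\Delta$. The right action of $M$ is $\xi x=Jx^*J\xi$. If $a\in M$ is analytic for $\sigma^\varphi$, then
$$R_a=J\sigma^\varphi_{{\rm i}/2}(a)^*J\quad\text{satisfies}\quad R_a\,x\Omega=xa\Omega\quad\text{for all }x\in M$$
(see \cite[Lemma VIII.3.10]{Ta03}). If $A\subset M$ is finite and with expectation, there is a faithful normal state $\psi$ whose centralizer contains $A$. Its representing vector $\xi_\psi$ commutes with $A$, and $\xi_\psi M$ is dense in $\cH$.

\subsection*{Ultrapowers}
Let $\cH_\omega$ be the Hilbert space ultrapower of $\cH$. Every bounded sequence of operators on $\cH$ acts on $\cH_\omega$, and we identify an operator with the corresponding constant sequence. We use the following facts from \cite[Sections 3 and 4]{AH12}.
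\begin{itemize}
\item The map $(x_n)^\omega\Omega\mapsto(x_n\Omega)_\omega$ identifies $\rL^2(M^\omega,\varphi^\omega)$ with a closed subspace of $\cH_\omega$.
\item On this subspace, the left and right actions of $M^\omega$, the modular conjugation and the modular unitary group of $\varphi^\omega$ are computed coordinatewise.
\item For $f\in\rL^1(\mathbf R)$ and $x=(x_n)^\omega$, the element $\int f(t)\sigma_t^{\varphi^\omega}(x)\,{\rm d}t$ is represented by $(\int f(t)\sigma^\varphi_t(x_n)\,{\rm d}t)_n$.
\end{itemize}
When an element of $M^\omega$ acts on a vector outside $\rL^2(M^\omega)$, a representing sequence with the same norm bound is understood. If $N\subset M$ is the range of a $\varphi$-preserving expectation $E_N$, then $E_{N^\omega}((x_n)^\omega)=(E_N(x_n))^\omega$ is the $\varphi^\omega$-preserving expectation onto $N^\omega$.

Call $y\in M^\omega$ \emph{regular} if it is represented by analytic elements $y_n$ with $\sup_n\|R_{y_n}\|<\infty$. We then write $R_y$ for the operator on $\cH_\omega$ given by $(R_{y_n})_n$.

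\begin{lem}\label{smooth}
Let $\cL\subset\cH_\omega$ be a closed subspace invariant under all $\Delta^{{\rm i}t}$. Let $x\in M^\omega$ satisfy $x\Omega\in\cL$. Then $x\Omega$ is a limit of vectors $y\Omega\in\cL$ with $y$ regular. Moreover, $Jx^*\Omega\in\cL$.
\end{lem}

\begin{proof}
The space $\cL\cap\rL^2(M^\omega)$ reduces $\Delta_{\varphi^\omega}$. Hence it contains $\Delta_{\varphi^\omega}^{1/2}x\Omega=Jx^*\Omega$. It also contains $y_s\Omega$, where
$$y_s=\sqrt{s/\pi}\int e^{-st^2}\sigma_t^{\varphi^\omega}(x)\,{\rm d}t.$$
Each $y_s$ is regular, and $y_s\Omega\to x\Omega$ as $s\to\infty$.
\end{proof}

\subsection*{Amalgamated free products}
We refer to \cite{Ue98} for the construction. Let $(M,E)=(M_1,E_1)\ast_B(M_2,E_2)$ and fix a faithful normal state $\varphi$ with $\varphi\circ E=\varphi$. A \emph{reduced word} is a nonempty product whose letters come alternately from $\ker E_1$ and $\ker E_2$. The $\ast$-algebra $\cA$ generated by $M_1$ and $M_2$ is spanned by $B$ and the reduced words. The modular group of $\varphi$ preserves $B$, $M_1$ and $M_2$. The $\varphi$-preserving expectation $E_{M_1}$ vanishes on every reduced word containing a letter from $M_2$.

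Let $\cW\subset\cA$ be the span of $B$ and the reduced words whose first letter is in $M_2$. Then $\cA=\spn(M_1\cW)$. Denote by $P$ the projection onto $\overline{\cW\Omega}$ and by $e_1$ the projection onto $\rL^2(M_1)$. The decomposition of $\cH$ into reduced words gives the following.
\begin{enumerate}
\item[(P1)] $PxP=E(x)P=PE(x)$ for all $x\in M_1$, and $M_1P\cH$ is total in $\cH$.
\item[(P2)] $P$ commutes with $\Delta^{{\rm i}t}$, with $e_1$ and with the right action of $M_2$. Moreover, $Pe_1$ is the projection onto $\rL^2(B)$.
\item[(P3)] On $(1-e_1)\cH$, the projection $P$ commutes with the right action of $M_1$.
\end{enumerate}

\subsection*{Intertwining}
Let $F:N\to D$ be a faithful normal conditional expectation, and let $A\subset N$ be finite and with expectation. We use Popa's relation $\preceq$ \cite{Po03} only through the criterion of \cite[Theorem 4.3]{HI15}: we have $A\npreceq_ND$ if and only if there is a net $(u_j)$ in $\cU(A)$ such that
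\begin{equation}\label{net}
F(b^*u_ja)\to0\quad\sigma\text{-strongly for all }a,b\in N.
\end{equation}

By \cite[Proposition 2.2]{Ho14}, a diffuse von Neumann algebra has a faithful normal state whose centralizer contains a unitary $u$ with $u^k\to0$ weakly as $|k|\to\infty$. Thus every diffuse $A\subset N$ with expectation contains an abelian subalgebra $A_0$ that is with expectation in $N$ and satisfies $A_0\npreceq_N\C$.

\section{The first letter of a product}\label{sec-key}

Keep the notation $M=M_1\ast_BM_2$. If no cancellation occurs between the last letter of $z$ and the first letter of $y$, then $zy$ begins as $z$ does. In the ultrapower, the absence of cancellation is only known up to errors that are small in $\rL^2$. The difficulty is that these errors are not bounded in operator norm, so the product of two of them need not be small in $\rL^2$. We will only need such a product after pairing it with a bounded element.

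Let $\cF$ be the span of $1$ and the operators $aPb$, where $a,b\in M_1$ are analytic. This is a self-adjoint space of operators that act on the first letter of a word. For $T\in\cF$ and $x\in\cA$, let $T[x]\in\cA$ be determined by $T[x]\Omega=Tx\Omega$. Put $[x]T=(T^*[x^*])^*$, which is the corresponding action on the last letter. For $m\in M_1$ and $w\in\cW$, we have
\begin{equation}\label{action}
(aPb)[mw]=aE(bm)w\quad\text{and}\quad[w^*m](aPb)=w^*E(ma)b.
\end{equation}
Since $P$ commutes with $\Delta^{{\rm i}t}$, we have $JPJx\Omega=([x]P)\Omega$ for $x\in\cA$. Hence $x\Omega\mapsto([x]T)\Omega$ extends to a bounded operator $T^r$ on $\cH$, and
\begin{equation}\label{right}
1^r=1,\qquad(aPb)^r=R_b\,JPJ\,R_a.
\end{equation}

\begin{thm}\label{key}
Let $S\in\cF$. Let $z\in M^\omega$ satisfy $E_{M_1^\omega}(z)=0$, and let $y,k\in M^\omega$ be regular. Then there is a constant $C$ such that, for every $T\in\cF$,
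$$\bigl|\langle Szy\Omega-R_ySz\Omega,k\Omega\rangle\bigr|\leq C\bigl(\|(1-T^r)z\Omega\|+\|Ty\Omega\|\bigr).$$
\end{thm}

\begin{proof}
For $x\in\cA$ and $\eta\in\cH$, put
$$D(x,\eta)=Sx\eta-S[x]\eta.$$
This is bilinear, and it is continuous in $\eta$.

\begin{claim}\label{c1}
For all $x\in\cA\cap\ker E_{M_1}$, $\eta\in\cH$ and $T\in\cF$, we have $D([x]T,\eta)=D(x,T\eta)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
By linearity and continuity, we may assume that $x=mvp$ and $\eta=qw\Omega$. Here $m,p,q\in M_1$, $w\in\cW$, and $v$ is a reduced word that begins and ends with a letter from $M_2$. By \eqref{action}, there is $m'\in M_1$ such that $S[mw']=m'w'$ for all $w'\in\cW$.

Put $c=pq-E(pq)$. The elements $v$, $vp$ and $vcw$ all belong to $\cW$. Therefore
\begin{align*}
Sx\eta&=S\,mv\,E(pq)w\Omega+m'vcw\Omega,\\
S[x]\eta&=m'v\,E(pq)w\Omega+m'vcw\Omega.
\end{align*}
Subtracting gives
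\begin{equation}\label{junction}
D(mvp,qw\Omega)=D(mv,E(pq)w\Omega).
\end{equation}
So $D$ depends on the letters $p$ and $q$ only through $E(pq)$.

The claim is trivial for $T=1$. For $T=aPb$, we have $[x]T=mvE(pa)b$ and $T\eta=aE(bq)w\Omega$. Applying \eqref{junction} to each side of the claimed equality, we see that both are equal to $D(mv,E(pa)E(bq)w\Omega)$.
\end{proof}

\begin{claim}\label{c2}
Let $x\in M$ satisfy $E_{M_1}(x)=0$, let $g,h\in M$ be analytic, and let $T\in\cF$. Then
\begin{align*}
\langle Sxg\Omega-R_gSx\Omega,h\Omega\rangle
={}&\langle(SR_g-R_gS)(1-T^r)x\Omega,h\Omega\rangle\\
&+\langle SxTg\Omega,h\Omega\rangle-\langle Tg\Omega,R_h(S^*)^rx^*\Omega\rangle.
\end{align*}
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Assume first that $x\in\cA$. By Claim \ref{c1},
$$D(x,g\Omega)=D(x-[x]T,g\Omega)+D(x,Tg\Omega).$$
For every $x'\in\cA$, we have $D(x',g\Omega)=(SR_g-R_gS)x'\Omega$. This identifies the left-hand side of the claim and the first term on its right-hand side. Since $S[x]^*=[x^*]S^*$, we also have
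$$\langle S[x]Tg\Omega,h\Omega\rangle=\langle Tg\Omega,S[x]^*h\Omega\rangle=\langle Tg\Omega,R_h(S^*)^rx^*\Omega\rangle.$$
This proves the formula for $x\in\cA$.

For general $x$, Kaplansky's density theorem gives a bounded net $x_\alpha\in\cA$ converging $\ast$-strongly to $x$. Then $x_\alpha-E_{M_1}(x_\alpha)$ lies in $\cA\cap\ker E_{M_1}$ and converges $\ast$-strongly to $x$ as well. Every term in the formula passes to the limit.
\end{proof}

Represent $z$ by a bounded sequence $(z_n)$ with $E_{M_1}(z_n)=0$ for all $n$. Represent $y$ and $k$ by sequences as in the definition of regularity. Apply Claim \ref{c2} to $z_n,y_n,k_n$ and take the limit along $\omega$. The first term on the right-hand side is bounded by
$$2\|S\|\,\|R_y\|\,\|k\Omega\|\,\|(1-T^r)z\Omega\|.$$
The other two terms together are bounded by
$$\Bigl(\|S\|\,\|k\Omega\|\sup_n\|z_n\|+\|R_k\|\,\|(S^*)^r\|\,\|z^*\Omega\|\Bigr)\|Ty\Omega\|.$$
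Neither coefficient depends on $T$, which proves the theorem.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{corB}}

We first locate the relative commutants. The following lemma is a form of the usual averaging argument behind asymptotic orthogonality \cite{Po83,Ho14}. We state it so that it applies to both theorems.

\begin{lem}\label{average}
Let $N\subset M^\omega$ be a von Neumann subalgebra and $F:N\to D$ a faithful normal conditional expectation. Let $A\subset N$ be finite and with expectation, with $A\npreceq_ND$. Let $\xi\in\rL^2(M^\omega)$ commute with $A$, and let $\Pi$ be a projection on $\cH_\omega$. Assume that:
\begin{enumerate}
\item[(a)] $\|\Pi(x\xi u)\|=\|\Pi x\xi\|$ for all $x\in N$ and $u\in\cU(A)$;
\item[(b)] for all $x_1,\dots,x_n\in N$,
$$\Bigl(\sum_k\|\Pi x_k^*\xi\|^2\Bigr)^2\leq2\|\xi\|^2\sum_{l\leq k}\|F(x_l^*x_k)x_k^*\xi\|\,\|x_l^*\xi\|.$$
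\end{enumerate}
Then $\Pi x\xi=0$ for every $x\in N$.

Moreover, the inequality in {\rm(b)} holds whenever $\Pi x_l^*x_k\Pi=\Pi F(x_l^*x_k)$ on $\cH_\omega$ for all $k,l$.
\end{lem}

\begin{proof}
For the last assertion, write $\sum_k\|\Pi x_k^*\xi\|^2=\langle\sum_kx_k\Pi x_k^*\xi,\xi\rangle$. Then use the Cauchy--Schwarz inequality together with
$$\Bigl\|\sum_kx_k\Pi x_k^*\xi\Bigr\|^2\leq2\sum_{l\leq k}\bigl|\langle\Pi x_l^*x_k\Pi x_k^*\xi,x_l^*\xi\rangle\bigr|.$$

For the first assertion, assume that $\|\xi\|=1$. Let $a\in N$ be a contraction and let $n\geq1$. Using \eqref{net}, choose inductively $u_1,\dots,u_n\in\cU(A)$ such that
$$\|F(a^*u_l^*u_ka)a^*\xi\|\leq\frac1n\quad\text{for }l<k.$$
Put $x_k=u_ka$, so that $x_k^*\xi=a^*\xi u_k^*$. By (a) and (b), we obtain $n^2\|\Pi a^*\xi\|^4\leq4n$. Letting $n\to\infty$ gives $\Pi a^*\xi=0$.
\end{proof}

\begin{prop}\label{position}
Let $M=M_1\ast_BM_2$, and let $A\subset M_1^\omega$ be finite and with expectation, with $A\npreceq_{M_1^\omega}B^\omega$. Let $x\in\spn(M_1^\omega(A'\cap M^\omega)M_1^\omega)$ and put $z=x-E_{M_1^\omega}(x)$. Then, for all $a\in M_1^\omega$,
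$$Paz\Omega=0\quad\text{and}\quad Paz^*\Omega=0.$$
\end{prop}

\begin{proof}
The span in the statement is self-adjoint, and $E_{M_1^\omega}$ is $M_1^\omega$-bimodular. So it suffices to show that $Pazb\Omega=0$ for $a,b\in M_1^\omega$ and for $z\in A'\cap M^\omega$ with $E_{M_1^\omega}(z)=0$.

Choose a faithful normal state $\psi$ on $M_1^\omega$ whose centralizer contains $A$. Regard $\xi_\psi$ as a vector in $\rL^2(M_1^\omega)\subset\rL^2(M^\omega)$. The vector $\xi=z\xi_\psi$ commutes with $A$, and $e_1(a\xi b)=0$ for all $a,b\in M_1^\omega$. By (P3),
\begin{equation}\label{contract}
\|P(a\xi b)\|\leq\|b\|\,\|Pa\xi\|\quad\text{for all }a,b\in M_1^\omega.
\end{equation}
We apply Lemma \ref{average} with $N=M_1^\omega$, $F=E_{B^\omega}$ and $\Pi=P$. The same contraction estimate, used with a unitary and with its inverse, gives condition (a). Condition (b) follows from (P1), applied to representing sequences in $M_1$.

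Hence $Pa\xi=0$ for every $a\in M_1^\omega$. By \eqref{contract}, the projection $P$ vanishes on $az\xi_\psi M_1^\omega$. Since $\xi_\psi M_1^\omega$ is dense in $\rL^2(M_1^\omega)$, we get $Pazb\Omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $P_i$ be the projection onto the closed span of the reduced words whose first letter is in $M_i$. These projections are pairwise orthogonal, and their ranges are orthogonal to $\rL^2(B)$.

\begin{claim}\label{c3}
Let $x\in\cX_i$ satisfy $E_{B^\omega}(x)=0$, and let $y\in M^\omega$ satisfy $P_iy\Omega=0$. Then $P_ixy\Omega=xy\Omega$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
We group together the components other than $M_i$. We may then assume that $M=M_1\ast_BM_2$, $i=1$ and $P_i=1-P$. We have $Py\Omega=y\Omega$, and we must show that $Pxy\Omega=0$. By Lemma \ref{smooth}, we may assume that $y$ is regular.

Write $x=x_1+z$ with $x_1=E_{M_1^\omega}(x)$. Since $E_{B^\omega}(x_1)=0$, property (P1) gives $Px_1y\Omega=0$.

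By Proposition \ref{position}, we have $Pz\Omega=Pz^*\Omega=0$. Lemma \ref{smooth} then gives $PJz\Omega=0$. Apply Theorem \ref{key} with $S=P$ and $T=1-P$. We have
$$Sz\Omega=0,\qquad(1-T^r)z\Omega=JPJz\Omega=0,\qquad Ty\Omega=0.$$
Therefore $\langle Pzy\Omega,k\Omega\rangle=0$ for every regular $k$. By Lemma \ref{smooth}, such vectors $k\Omega$ approximate $zy\Omega$. Hence $\|Pzy\Omega\|^2=\langle Pzy\Omega,zy\Omega\rangle=0$.
\end{proof}

Now let $x_k\in\cX_{i_k}$ satisfy $E_{B^\omega}(x_k)=0$, with $i_k\neq i_{k+1}$ for all $k$. Starting from $y=1$, Claim \ref{c3} and downward induction show that $x_k\cdots x_n\Omega$ lies in the range of $P_{i_k}$. In particular, $x_1\cdots x_n\Omega$ is orthogonal to $\rL^2(B^\omega)$. This means that $E_{B^\omega}(x_1\cdots x_n)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Replacing $A_i$ by a subalgebra enlarges its relative commutant. By the last paragraph of Section \ref{prelim}, we may thus assume that $A_i$ is abelian, is with expectation and satisfies $A_i\npreceq_{M_i^\omega}\C$. Freeness now follows from Theorem \ref{thmA}.

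Suppose that $z\in A_i'\cap M^\omega$ and $w\in A_j'\cap M^\omega$ commute, where $i\neq j$. After subtracting scalars, we may assume that both are centered. Freeness gives
$$\varphi^\omega(z^*z)\varphi^\omega(w^*w)=\varphi^\omega(w^*z^*zw)=\varphi^\omega(w^*z^*wz)=0.$$
Hence $z=0$ or $w=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} and Corollary \ref{corD}}

From now on, $B=\C$. As above, we may assume that $A$ is abelian, is with expectation and satisfies $A\npreceq_{M_1^\omega}\C$.

The projection $P$ no longer separates the two sides, because elements of $\cY$ may begin with a letter from $M_1$. We separate instead the words whose first letter tends weakly to zero in $M_1$. Define
$$\cL=\{\xi\in\cH_\omega:Pa\xi=0\text{ for all }a\in M_1\},$$
and let $\Pi$ be the projection onto $\cL$. The space $\cL^\perp$ is the closed span of $M_1P\cH_\omega$, and it contains $\cH$. Both $\cL$ and $\cL^\perp$ are invariant under $\Delta^{{\rm i}t}$ and under the left action of $M_1$.

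As in \cite{Po83,Ho14}, we cut the first letter along finite dimensional subspaces. Let $V\subset M_1$ be a finite dimensional space of analytic elements, with a $\varphi$-orthonormal basis $(v_l)$. Put
$$T_V=\sum_lv_lPv_l^*\in\cF.$$
By (P1), the $T_V$ form an increasing net of projections, and $\|aP\xi\|=\|a\Omega\|\,\|P\xi\|$ for $a\in M_1$. It follows that $T_V\to1-\Pi$ strongly on $\cH_\omega$.

\begin{prop}\label{far}
For every $y\in\cY$, we have $y\Omega\in\cL^\perp$. If moreover $E_{M_1}(y)=0$, then $E_{M_1^\omega}(y)=0$.
\end{prop}

\begin{proof}
We first check two properties of $\Pi$.

The projection $P$ commutes with the right action of $M_2$. By (P2) and (P3), its commutator with the right action of an element of $M_1$ has finite rank. Finite rank operators on $\cH$ vanish on $\cL$, because $\cL\perp\cH$. Hence $\cL$ is invariant under the right action of $\cA$, and $\Pi$ commutes with this action. The right action of $M$ on $\rL^2(M^\omega)$ is normal, so Kaplansky's theorem gives
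\begin{equation}\label{Pi-right}
\|\Pi(\zeta x)\|\leq\|x\|\,\|\Pi\zeta\|\quad\text{for all }\zeta\in\rL^2(M^\omega),\ x\in M.
\end{equation}

Next, let $v$ be a reduced word that begins and ends with a letter from $M_2$. Then $v(1-P)\cH\subset P\cH$. Since $\cL\subset(1-P)\cH_\omega$, we get $M_1vM_1\cL\subset\cL^\perp$. Thus
\begin{equation}\label{Pi-left}
\Pi x\Pi=\Pi E_{M_1}(x)\quad\text{for all }x\in\cA.
\end{equation}

Now let $w\in Q'\cap M^\omega$. Choose a faithful normal state $\psi$ on $M$ whose centralizer contains $Q$, and put $\xi=w\xi_\psi$. We apply Lemma \ref{average} to $Q\subset N=M$, with $F=E_{M_1}$. Condition (a) follows from \eqref{Pi-right}. By \eqref{Pi-left}, the inequality in (b) holds for $x_1,\dots,x_n\in\cA$. Both of its sides are continuous under bounded $\ast$-strong approximation of the $x_k$, since $\xi\in\rL^2(M^\omega)$. It therefore holds for all $x_1,\dots,x_n\in M$.

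We conclude that $\Pi xw\xi_\psi=0$ for all $x\in M$. By \eqref{Pi-right} and the density of $\xi_\psi M$ in $\cH$, we get $\Pi xwx'\Omega=0$ for all $x,x'\in M$. This is the first assertion.

For the second, note that each $e_1T_V$ has finite rank on $\cH$, with range in $\rL^2(M_1)$. Therefore $E_{M_1^\omega}(y)\Omega=\lim_Ve_1T_Vy\Omega$ lies in $\rL^2(M_1)$. So $E_{M_1^\omega}(y)=E_{M_1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We show that centered elements of $\cX$ and $\cY$ move vectors back and forth between $\cL^\perp$ and $\cL$.

\begin{claim}\label{c4}
Let $x\in\cX$ satisfy $E_{M_1}(x)=0$, and let $y\in M^\omega$ satisfy $y\Omega\in\cL^\perp$. Then $xy\Omega\in\cL$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c4}]
By Lemma \ref{smooth}, we may assume that $y$ is regular. Write $x=x_1+z$ with $x_1=E_{M_1^\omega}(x)$. For $a,b\in M_1$, we have $Pax_1bP=\varphi^\omega(ax_1b)P=0$. Hence $x_1y\Omega\in\cL$.

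By Proposition \ref{position}, the vectors $z\Omega$ and $z^*\Omega$ lie in $\cL$. By Lemma \ref{smooth}, so does $Jz\Omega$. For analytic $a\in M_1$, it follows that
$$JPJR_az\Omega=JP\,\sigma^\varphi_{{\rm i}/2}(a)^*Jz\Omega=0.$$
By \eqref{right}, we get $T_V^rz\Omega=0$ for every $V$.

Fix $V'$ and a regular $k$. Apply Theorem \ref{key} with $S=T_{V'}$ and $T=1-T_V$. Since $Sz\Omega=0$, we obtain
$$|\langle T_{V'}zy\Omega,k\Omega\rangle|\leq C\|(1-T_V)y\Omega\|,$$
where $C$ does not depend on $V$. The right-hand side tends to $0$ as $V$ increases. Letting $k\Omega$ approach $zy\Omega$ now gives $T_{V'}zy\Omega=0$. Since $V'$ is arbitrary, $zy\Omega\in\cL$.
\end{proof}

\begin{claim}\label{c5}
Let $w\in\cY$ satisfy $E_{M_1}(w)=0$, and let $y\in M^\omega$ satisfy $y\Omega\in\cL$. Then $wy\Omega\in\cL^\perp$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c5}]
Again we may assume that $y$ is regular. By Proposition \ref{far}, we have $E_{M_1^\omega}(w)=0$, and $w\Omega$ and $w^*\Omega$ lie in $\cL^\perp$. By Lemma \ref{smooth}, so does $Jw\Omega$.

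For $V$ with orthonormal basis $(v_l)$, put
$$\widetilde T_V=\sum_l\sigma^\varphi_{-{\rm i}/2}(v_l)\,P\,\sigma^\varphi_{-{\rm i}/2}(v_l^*)\in\cF.$$
By \eqref{right}, we have $\widetilde T_V^r=JT_VJ$. Thus $(1-\widetilde T_V^r)w\Omega\to0$ as $V$ increases. Also $\widetilde T_Vy\Omega=0$, because $y\Omega\in\cL$.

Fix $V'$ and a regular $k$. Apply Theorem \ref{key} with $S=1-T_{V'}$ and $T=\widetilde T_V$, and let $V$ increase. We obtain
$$\langle(1-T_{V'})wy\Omega,k\Omega\rangle=\langle R_y(1-T_{V'})w\Omega,k\Omega\rangle.$$
Letting $V'$ increase gives $\langle\Pi wy\Omega,k\Omega\rangle=\langle R_y\Pi w\Omega,k\Omega\rangle=0$. Finally, let $k\Omega$ approach $wy\Omega$. This yields $\Pi wy\Omega=0$.
\end{proof}

Let $x_1,\dots,x_n$ be elements of $\ker E_{M_1}$ taken alternately from $\cX$ and $\cY$, with $n\geq2$. If $x_n\in\cX$, then $x_n\Omega\in\cL$ by Claim \ref{c4} with $y=1$. If $x_n\in\cY$, then $x_n\Omega\in\cL^\perp$ by Proposition \ref{far}. By the two claims and downward induction, the vector $x_k\cdots x_n\Omega$ lies in $\cL$ when $x_k$ is taken from $\cX$, and in $\cL^\perp$ when $x_k$ is taken from $\cY$.

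If $x_1\in\cX$, then $x_1\cdots x_n\Omega\in\cL$ is orthogonal to $\cH$. If $x_1\in\cY$, then $x_1^*a\in\cY$ for every $a\in M$. Proposition \ref{far} gives
$$\langle x_1\cdots x_n\Omega,a\Omega\rangle=\langle x_2\cdots x_n\Omega,x_1^*a\Omega\rangle=0.$$
In both cases, $E_{M_1}(x_1\cdots x_n)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Write $x=x_0+x^\circ$ and $y=y_0+y^\circ$, where $x_0=E_{M_1}(x)$ and $y_0=E_{M_1}(y)$. The element $s=[x^\circ,y_0]$ lies in $\cX\cap\ker E_{M_1}$, and $[x_0,y]$ lies in $\cY$. The commutation relation reads
$$x^\circ y^\circ+s=y^\circ x^\circ-[x_0,y].$$
Apply both sides to $\Omega$. By Proposition \ref{far} and Claims \ref{c4} and \ref{c5}, the left-hand side gives a vector in $\cL$ and the right-hand side gives a vector in $\cL^\perp$. Both vectors are therefore zero, and $x^\circ y^\circ=-s$.

Taking adjoints, we get $(y^\circ)^*(x^\circ)^*\Omega=-s^*\Omega$. This vector lies in $\cL^\perp$ by Claim \ref{c5} and in $\cL$ by Claim \ref{c4}. Hence $x^\circ y^\circ=0$.

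For the last assertion, suppose that $Q_0\npreceq_MM_1$. If $x\in A'\cap M^\omega$ commutes with $w$, the first assertion with $Q=Q_0$ gives $(x-E_{M_1}(x))w=0$. Since $w$ is unitary, $x\in M_1$. This contradicts the assumption.
\end{proof}

\end{document}
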